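# The Banach spaces with a unique operator space structure, and a converse to Andô's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all complex Banach spaces that carry exactly one operator space structure. They are $\mathbb C$, $\ell_\infty^2$, and the spans of $1$ and $z$ in $C(S)$, where $S$ is an arc of the unit circle or the whole circle. This completes the classification begun by Paulsen in 1992. We deduce that the disc and the bidisc are the only unit balls on which rational dilation holds. We also prove that rational dilation fails on every compact set with nonempty interior in $\mathbb C^n$, $n\ge3$.

## 1. Introduction

All spaces are complex, and all isometries are complex linear.

### Unique operator space structures

Every Banach space $E$ has a smallest and a largest operator space structure. Paulsen [15] introduced the constant
$$\alpha(E)=\|\mathrm{id}:\mathrm{MIN}(E)\to \mathrm{MAX}(E)\|_{cb}$$
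and the problem of deciding when $\alpha(E)=1$, that is, when the structure is unique.

For $0<\theta\le\pi$, put $S_\theta=\{e^{it}:|t|\le\theta\}$, and let $E_\theta$ be $\mathbb C^2$ with the norm
$$\|(a,b)\|=\max_{z\in S_\theta}|a+bz|.$$
Thus $E_\pi=\ell_1^2$. Put $E_0=\ell_\infty^2$. The following was known.

* The spaces $\ell_1^2$ and $\ell_\infty^2$ have $\alpha=1$. Paulsen proved $\alpha>1$ in dimension at least five [15], and this was later extended to dimension at least three [16, Chapter 3].
* In dimension two, $\alpha>1$ was known for spaces failing the 2-summing property, or Property P; see [3, 5]. Apart from $\ell_\infty^2$, it was known for all two-dimensional subspaces of $M_2$ (Misra, Pal and Varughese [11]) and of $\ell_\infty^3$ (Gupta, Mal, Misra and Ray [8]).
* Pisier asked whether $\mathbb C$, $\ell_1^2$ and $\ell_\infty^2$ are the only examples [16, p. 79]. In October 2026, Ray [17] showed that they are not: every $E_\theta$ has $\alpha=1$, and these spaces are pairwise non-isometric.

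We prove that there are no further examples.

**Theorem A.** *A nonzero Banach space $E$ has a unique operator space structure if and only if it is isometric to $\mathbb C$ or to $E_\theta$ for some $\theta\in[0,\pi]$. For every other two-dimensional $E$, some contraction $\mathrm{MIN}(E)\to M_2$ is not $2$-contractive. Moreover, $E_\theta^*$ is isometric to $E_{\pi-\theta}$.*

The new parts are the necessity in dimension two, the $2\times2$ statement, and the duality. We include short proofs of the known parts as well.

### Rational dilation

Let $K\subset\mathbb C^n$ be compact, and let $\mathrm{Rat}(K)$ be the algebra of rational functions with no poles on $K$, with the supremum norm $\|\cdot\|_K$. The set $K$ is a *spectral set* for a commuting tuple $T$ if it contains the joint spectrum of $T$ and $\|f(T)\|\le\|f\|_K$ for all $f\in\mathrm{Rat}(K)$. For such $T$, put
$$c_K(T)=\sup\{\|F(T)\|: F\text{ a matrix over }\mathrm{Rat}(K),\ \|F\|_K\le1\}.$$
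*Rational dilation holds on $K$* if every such $T$ has a normal boundary dilation. By Arveson's theorem [4], this means that $c_K(T)=1$ for every such $T$.

Rational dilation holds on the disc [20], the bidisc [2] and the symmetrized bidisc [1]. It fails on the tridisc [14] and, more generally, on the unit ball of $E$ whenever $\alpha(E)>1$ [15].

Other domains of dimension at least three have been treated one family at a time. After Ball and Sau [6] found a gap in an earlier argument, failure on the tetrablock was proved in September 2026 [21]. The pentablock, the hexablock and a generalized tetrablock followed in [22, 23]. See [12] for symmetrized polydiscs. We show that no information about the set is needed.

**Theorem B.** *Let $n\ge3$, and let $K\subset\mathbb C^n$ be any compact set with nonempty interior. Then $K$ is a spectral set for a commuting tuple $T$ of $6\times6$ matrices with $c_K(T)\ge2/\sqrt3$. With larger matrices one can achieve $c_K(T)>\sqrt n/2$. In particular, rational dilation fails on $K$.*

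The next theorem answers the question that motivated Paulsen's constant.

**Theorem C.** *Rational dilation holds on the closed unit ball of a nonzero finite-dimensional normed space $E$ if and only if $E$ is isometric to $\mathbb C$ or $\ell_\infty^2$.*

### Method

Our dilation construction resembles the scheme of Pal and Sahasrabuddhe [13]. They build a unitary dilation in block triangular form by bordering a tuple with linear pencils on defect spaces, once for the tuple and once for its adjoint. The corner entries are controlled by the criterion of Douglas, Muhly and Pearcy [7]. We work with linear maps on a two-dimensional space, which are also pencils.

In Section 5 bordering produces dilations. In Section 3 we give an obstruction: any defect left unused by two exposed functionals can be placed in the corner of a triangular pencil, and this destroys complete contractivity. Section 4 shows that this obstruction, together with one test by column operators, determines the norm. Sections 6 and 7 treat higher dimensions and rational dilation.

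## 2. Preliminaries

We write $B_E$ for the closed unit ball of $E$ and $|\cdot|$ for the Euclidean norm. Vectors in $\mathbb C^m$ are regarded as column matrices.

Let $F=\sum_j A_j\otimes x_j$, with matrices $A_j$ and $x_j\in E$, and let $u$ be a matrix-valued linear map on $E$. Put
$$\|F\|_{\min}=\sup_{f\in B_{E^*}}\Big\|\sum_j f(x_j)A_j\Big\|,\qquad u(F)=\sum_j A_j\otimes u(x_j).$$
Then $\alpha(E)$ is the supremum of $\|u(F)\|$ over $\|u\|\le1$ and $\|F\|_{\min}\le1$. Rectangular matrices are allowed, since they can be padded with zeros.

Suppose $E$ is finite-dimensional, with dual bases $(e_i)$ and $(e_i^*)$. For matrix-valued linear maps $u$ on $E$ and $v$ on $E^*$, put
$$u\bullet v=\sum_i u(e_i)\otimes v(e_i^*).$$
If $u$ has entries $u_{jk}\in E^*$, then $u\bullet v$ is the block matrix $[v(u_{jk})]$. Identifying $F$ with the map $v(f)=\sum_j f(x_j)A_j$ gives
$$\alpha(E)=\sup\{\|u\bullet v\|:\|u\|\le 1,\ \|v\|\le1\}=\alpha(E^*).$$

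We say that $E$ has *property $(U_2)$* if
$$\|u\bullet v\|\le\|u\|\,\|v\|\qquad\text{for all linear }u:E\to M_2,\ v:E^*\to M_2 .$$
Equivalently, every contraction $\mathrm{MIN}(E)\to M_2$ is $2$-contractive. This property follows from $\alpha(E)=1$, and it passes from $E$ to $E^*$.

A point $f\in B_{E^*}$ is *exposed* if there is a unit vector $x$ such that $f$ is the only element of $B_{E^*}$ with value $1$ at $x$. By Straszewicz's theorem [18, Theorem 18.6], the exposed points are dense in the extreme points. Their closed convex hull is therefore $B_{E^*}$.

We need two estimates for a scalar matrix $M=\begin{pmatrix}a&b\\c&d\end{pmatrix}$. The first is the scalar case of [7]. For $R>0$,
$$c=0,\quad |a|,|d|\le R,\quad R^2|b|^2\le(R^2-|a|^2)(R^2-|d|^2)\quad\Longrightarrow\quad\|M\|\le R. \tag{1}$$
The second is that, for $s,t\ge0$ and $0\le r<1$,
$$|a|\le1+s,\quad |b|,|c|\le t,\quad |d|\le r\quad\Longrightarrow\quad\|M\|\le1+s+\frac{t^2}{1-r}. \tag{2}$$
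Indeed, $\|M\|$ is at most the largest eigenvalue of $N=\begin{pmatrix}1+s&t\\t&r\end{pmatrix}$, and $\lambda I-N\ge0$ when $\lambda$ is the bound in (2).

## 3. Two exposed functionals leave no defect

**Lemma 1.** *Let $E$ be two-dimensional with property $(U_2)$, and let $f_1,f_2$ be linearly independent exposed points of $B_{E^*}$. If $g\in E^*$ satisfies*
$$|f_1(x)|^2+|f_2(x)|^2+|g(x)|^2\le2\qquad(x\in B_E),$$
*then $g=0$. In particular, some $x\in B_E$ has $|f_1(x)|=|f_2(x)|=1$.*

*Proof.* Suppose $g=\lambda f_1+\mu f_2\ne0$. By symmetry we may assume $\mu\neq0$.

*Step 1: a triangular pencil on $E$.* For $0<\varepsilon\le1/\sqrt2$, put
$$u_\varepsilon=\begin{pmatrix}f_1&\varepsilon g\\0&f_2\end{pmatrix}.$$
Fix $x\in B_E$, and write $d_i=1-|f_i(x)|^2\ge0$ and $R^2=1+2\varepsilon^2\le2$. Then
$$R^2\varepsilon^2|g(x)|^2\le2\varepsilon^2(d_1+d_2)\le(2\varepsilon^2+d_1)(2\varepsilon^2+d_2).$$
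By (1),
$$\|u_\varepsilon\|\le\sqrt{1+2\varepsilon^2}\le1+\varepsilon^2. \tag{3}$$

*Step 2: a pencil on $E^*$.* Let the unit vector $x_i$ expose $f_i$. If $h\in B_{E^*}$ and $|h(x_i)|=1$, then $h\in\mathbb Tf_i$. Hence we can fix $r<1$ larger than both $|f_1(x_2)|$ and $|f_2(x_1)|$. Put
$$\Delta(h)=\begin{pmatrix}h(x_1)&0\\0&h(x_2)\end{pmatrix},\qquad R_\delta=\begin{pmatrix}\cos\delta&\sin\delta\\-\sin\delta&\cos\delta\end{pmatrix},$$
and define
$$v_\delta(af_1+bf_2)=a\,\Delta(f_1)+b\,R_\delta\Delta(f_2).$$
We claim that
$$\|v_\delta\|=1+o(\delta^2)\qquad(\delta\downarrow0). \tag{4}$$

Clearly $\|v_\delta\|\ge\|\Delta(f_1)\|=1$. Let $\delta_n\downarrow0$, and let $v_{\delta_n}$ attain its norm at $h_n=a_nf_1+b_nf_2\in B_{E^*}$. It suffices to prove (4) along a subsequence, so assume $h_n\to h$. Since $v_{\delta_n}\to\Delta$, we have $\|\Delta(h)\|\ge1$. Thus $h\in\mathbb Tf_1$ or $h\in\mathbb Tf_2$.

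In the first case $b_n\to0$, and
$$v_{\delta_n}(h_n)=\Delta(h_n)+b_n(R_{\delta_n}-I)\Delta(f_2).$$
In modulus, the $(1,1)$ entry is at most $1+|b_n|\delta_n^2$, the off-diagonal entries are at most $|b_n|\delta_n$, and the $(2,2)$ entry is eventually at most $r$. By (2),
$$\|v_{\delta_n}\|\le1+|b_n|\delta_n^2+\frac{|b_n|^2\delta_n^2}{1-r}=1+o(\delta_n^2).$$
In the second case $a_n\to0$. The same argument, with the two coordinates exchanged, applies to
$$R_{-\delta_n}v_{\delta_n}(h_n)=\Delta(h_n)+a_n(R_{-\delta_n}-I)\Delta(f_1).$$
This proves (4).

*Step 3: the pairing.* We have
$$u_\varepsilon\bullet v_\delta=\begin{pmatrix}\Delta(f_1)&\varepsilon\big(\lambda\Delta(f_1)+\mu R_\delta\Delta(f_2)\big)\\0&R_\delta\Delta(f_2)\end{pmatrix}.$$
Compress this operator, using the orthonormal vectors $(e_1,0),(0,e_2)$ in the domain and $(e_1,0),(0,R_\delta e_2)$ in the range. The result is
$$\begin{pmatrix}1&\varepsilon\mu\sin\delta\\0&1\end{pmatrix},$$
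whose norm is at least $1+\frac12\varepsilon|\mu|\sin\delta$. Take $\varepsilon=|\mu|\delta/4$. Then $(U_2)$, (3) and (4) give
$$1+\frac{|\mu|^2}{8}\,\delta\sin\delta\le\Big(1+\frac{|\mu|^2}{16}\,\delta^2\Big)\big(1+o(\delta^2)\big).$$
This is false for small $\delta$. Hence $g=0$.

Finally, if the maximum of $|f_1|^2+|f_2|^2$ on $B_E$ were less than $2$, every sufficiently small $g$ would satisfy the hypothesis. This proves the last assertion. ∎

## 4. Necessity in dimension two

Throughout this section, $E$ is two-dimensional and has property $(U_2)$.

Let $\mathcal H$ be the four-dimensional real space of Hermitian quadratic forms on $E$. Call a form *positive* if it is positive semidefinite and nonzero. Put
$$P=\{|f|^2: f\text{ is an exposed point of }B_{E^*}\}\subset\mathcal H,\qquad \mathcal D=\operatorname{span}_{\mathbb R}(P-P).$$
Distinct elements of $P$ come from linearly independent functionals, because exposed points have norm one.

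Choose an affine basis $p_1,\dots,p_m\in P$ of the affine hull of $P$, and write $p_i=|f_i|^2$ with $f_i$ exposed. Then $m\le5$. Each $q\in\mathcal D$ has a unique expansion
$$q=\sum_{i=1}^m\gamma_i(q)\,p_i,\qquad\sum_{i=1}^m\gamma_i(q)=0,$$
and the coefficients $\gamma_i$ are linear in $q$. In particular,
$$q(x)=\sum_i\gamma_i(q)\,\big(p_i(x)-1\big)\qquad(x\in E). \tag{5}$$

**Lemma 2.** *The space $\mathcal D$ contains no positive form.*

*Proof.* Let $q\in\mathcal D$ be positive.

*At least three of the $\gamma_i(q)$ are negative.* Otherwise, relabel so that $\gamma_i(q)\ge0$ for $i\ge3$, and put $C=\max_i|\gamma_i(q)|>0$. By (5), $q\le C(2-p_1-p_2)$ on $B_E$. Since $q$ is positive, there is a functional $g\ne0$ with $C|g|^2\le q$. This contradicts Lemma 1.

*At least two of the $\gamma_i(q)$ are positive.* At least one is, since their sum is zero. Suppose only $\gamma_1(q)$ is, and pick $j$ with $\gamma_j(q)<0$. From $q\ge0$ we get $\gamma_1(q)|f_1|^2\ge|\gamma_j(q)|\,|f_j|^2$. So $\ker f_1\subset\ker f_j$, contradicting linear independence.

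Suppose now that $\mathcal D$ contains a positive form. The two counts force $m=5$, so $\mathcal D=\mathcal H$. Every positive form then has exactly two positive and three negative coefficients. Thus no $\gamma_i$ vanishes on the convex set of positive forms, and each has constant sign there. Relabel so that $\gamma_3,\gamma_4,\gamma_5$ are the negative ones.

By Lemma 1, there is $x\in B_E$ with $p_1(x)=p_2(x)=1$. Choose $g\ne0$ with $g(x)=0$, and apply (5) to $q=|g|^2$:
$$0=\sum_{i=3}^5|\gamma_i(q)|\,\big(1-p_i(x)\big).$$
Every term is nonnegative, so $p_i(x)=1$ for all five indices. By (5), every form in $\mathcal D=\mathcal H$ vanishes at $x$. This is impossible, since $x\ne0$. ∎

**Lemma 3.** *There is a basis $x_1,x_2$ of $E$ such that $|f(x_1)|=|f(x_2)|=1$ for every extreme point $f$ of $B_{E^*}$.*

*Proof.* In any fixed coordinates, the positive forms of trace one make up a compact convex set. By Lemma 2 this set misses the subspace $\mathcal D$. Hence some real linear functional $\ell$ on $\mathcal H$ vanishes on $\mathcal D$ and is strictly positive on all positive forms.

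The formula $\sigma(f)=\ell(|f|^2)$ defines a positive definite Hermitian form on $E^*$ that is constant on the exposed points. Normalize the constant to be $1$. By convexity, $\sigma\le1$ on $B_{E^*}$. Choose a linear map $v:E^*\to\mathbb C^2$ with $|v(f)|^2=\sigma(f)$. Then $\|v\|\le1$.

Define $u:E\to\mathbb C^m$ by $u(x)=m^{-1/2}(f_i(x))_{i=1}^m$. Its range has dimension at most two, so $(U_2)$ applies to $u$ and $v$. The column $u\bullet v=m^{-1/2}(v(f_i))_{i=1}^m$ has norm $1$. Hence $\|u\|\ge1$.

Consequently some $x_1\in B_E$ has $p_i(x_1)=1$ for all $i$. Every element of $P$ is an affine combination of the $p_i$, so $|f(x_1)|=1$ for every exposed $f$.

Let $\tau>0$ be the largest number for which the form $f\mapsto\sigma(f)-\tau|f(x_1)|^2$ is positive semidefinite. This form is singular and nonzero, so it equals $|f(y)|^2$ for some $y\ne0$ in $E$. The vectors $x_1$ and $y$ are independent, because $\sigma$ is definite.

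On the exposed points, $|f(y)|^2=1-\tau$. This constant is nonzero, since the exposed points span $E^*$. Put $x_2=y/\sqrt{1-\tau}$. The conclusion holds for exposed points, and hence by density for extreme points. ∎

**Proposition 4.** *$E$ is isometric to $E_\theta$ for some $\theta\in[0,\pi]$.*

*Proof.* Take $x_1,x_2$ from Lemma 3. Let $S\subset\mathbb T$ be the closure of the set of ratios $f(x_2)/f(x_1)$, where $f$ runs over the extreme points of $B_{E^*}$. Then
$$\|ax_1+bx_2\|=\max_{z\in S}|a+bz|. \tag{6}$$
Since this is a norm, $S$ has at least two points. Write $f_z(ax_1+bx_2)=a+bz$.

Now apply Lemma 3 to $E^*$. It gives a basis $\varphi_1,\varphi_2$ of $E^*$ such that each $\varphi_j$ has modulus one at every extreme point of $B_E$.

Let $G$ be a component of $\mathbb T\setminus S$. Write
$$G=\{\omega e^{it}:\theta<t<2\pi-\theta\},\qquad|\omega|=1,\quad0<\theta<\pi.$$
Its endpoints $z_\pm=\omega e^{\pm i\theta}$ lie in $S$. For $s,t\ge0$, not both zero, put $y=sx_1-t\bar\omega x_2$. By (6),
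$$\|y\|^2=s^2+t^2-2st\cos\theta=|f_{z_+}(y)|^2=|f_{z_-}(y)|^2.$$
The injective contraction $(f_{z_+},f_{z_-}):E\to\ell_\infty^2$ thus sends $y/\|y\|$ to an extreme point of the closed bidisc. So $y/\|y\|$ is an extreme point of $B_E$. Therefore
$$|s\varphi_j(x_1)-t\bar\omega\varphi_j(x_2)|^2=s^2+t^2-2st\cos\theta\qquad(s,t\ge0).$$

Comparing coefficients, we find that $|\varphi_j(x_1)|=|\varphi_j(x_2)|=1$, and that $\zeta_j=\varphi_j(x_2)/\varphi_j(x_1)$ satisfies $\operatorname{Re}(\bar\omega\zeta_j)=\cos\theta$. The $\varphi_j$ are independent, so $\zeta_1\ne\zeta_2$. Hence
$$\{z_+,z_-\}=\{\zeta_1,\zeta_2\}. \tag{7}$$

The right side of (7) does not depend on $G$. So all components of $\mathbb T\setminus S$ have the same two endpoints, and there are at most two components.

* If there is none, $E\cong E_\pi$.
* If there is one, $S$ is a rotation of some $S_\theta$, and $E\cong E_\theta$.
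* If there are two, $S$ consists of two points, and $E\cong\ell_\infty^2=E_0$. ∎

## 5. Sufficiency and duality

The next proposition is due to Ray [17] for $0<\theta<\pi$, and the endpoint cases are in [15]. Ray also uses a factorization on the half-line, and then invokes a dilation theorem of Choi and Li. We instead border both the pencil and its adjoint, in a way that resembles the scheme of [13].

**Proposition 5.** *$\alpha(E_\theta)=1$ for $0\le\theta\le\pi$.*

*Proof.* Since $E_0=E_\pi^*$, we may assume $\theta>0$. Put $c=\cos\theta$. Call a pair of operators $A,B:H\to H'$ *admissible* if
$$\|A-tB\|^2\le1+t^2-2ct\qquad(t\ge0).$$
Both members of an admissible pair are contractions, and the adjoint pair is admissible. If $u$ is a matrix-valued contraction on $E_\theta$, then $(A_0,B_0)=(u(e_1),u(e_2))$ is admissible.

Let $(A,B)$ be an admissible pair of matrices. The polynomial
$$Q(t)=(1+t^2-2ct)I-(A-tB)^*(A-tB)$$
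is positive semidefinite for $t\ge0$. We use the matrix Fejér–Riesz theorem on the line [19, Chapter 6]: a matrix polynomial of degree at most $2d$ that is positive semidefinite on $\mathbb R$ equals $G(y)^*G(y)$ there, with $\deg G\le d$.

Thus $Q(y^2)=G(y)^*G(y)$, where $G(y)=G_0+yG_1+y^2G_2$. Averaging over $y$ and $-y$ gives
$$Q(t)=(G_0+tG_2)^*(G_0+tG_2)+tG_1^*G_1.$$
Put $\tilde A=\binom{A}{G_0}$ and $\tilde B=\binom{B}{-G_2}$. Then
$$(\tilde A-t\tilde B)^*(\tilde A-t\tilde B)=(1+t^2-2ct)I-tG_1^*G_1 .$$
So $(\tilde A,\tilde B)$ is an admissible pair of isometries that compresses to $(A,B)$. Applying the construction to the adjoints gives instead an admissible pair of coisometries.

Alternate the two constructions, starting from $(A_0,B_0)$. We obtain admissible pairs $A_n,B_n:H_n\to H_n'$ on increasing spaces, each a compression of the next. They define an admissible pair $(A_\infty,B_\infty)$ between the completions of $\bigcup H_n$ and $\bigcup H_n'$. Infinitely many of the compressions are isometries and infinitely many are coisometries. Hence the contractions $A_\infty$ and $B_\infty$ are unitary.

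The unitary $W=A_\infty^*B_\infty$ satisfies $\|I-W\|^2\le2-2c$, so its spectrum lies in $S_\theta$. For any matrices $X,Y$,
$$\|X\otimes A_0+Y\otimes B_0\|\le\|X\otimes I+Y\otimes W\|\le\max_{z\in S_\theta}\|X+zY\|\le\|X\otimes e_1+Y\otimes e_2\|_{\min}.$$
This proves $\alpha(E_\theta)=1$. ∎

**Proposition 6.** *$E_\theta^*$ is isometric to $E_{\pi-\theta}$.*

*Proof.* Only $0<\theta<\pi$ needs an argument. Put $f_\pm(a,b)=a+be^{\pm i\theta}$. By Proposition 5, $E_\theta$ has $(U_2)$. The argument leading to (7), with $x_i=e_i$ and $S=S_\theta$, shows that $f_+$ and $f_-$ are unimodular multiples of $\varphi_1$ and $\varphi_2$ in some order. So they have modulus one at every extreme point $(a,b)$ of the unit ball.

The equality $|f_+(a,b)|=|f_-(a,b)|$ makes $\bar ab$ real. The equality $|f_\pm(a,b)|=\|(a,b)\|$ excludes $\bar ab>0$. Together with the proof of Proposition 4, this shows that the extreme points are exactly the norm-one multiples of the vectors $(s,-t)$ with $s,t\ge0$.

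On these vectors, the ratio
$$\frac{f_-}{f_+}=\frac{s-te^{-i\theta}}{s-te^{i\theta}}$$
runs over the arc $S'=\{e^{i\psi}:0\le\psi\le2(\pi-\theta)\}$. Hence $\|af_++bf_-\|=\max_{z\in S'}|a+bz|$, and $S'$ is a rotation of $S_{\pi-\theta}$. ∎

## 6. Dimension at least three

John's ellipsoid and exterior multiplication are standard tools for comparing MIN with MAX; compare [15, 16]. The point of the next lemma is that the contact points can be lifted one at a time through an arbitrary surjection. No contractive linear lifting is needed.

**Lemma 7.** *Let $Z$ be a normed space, let $J:Z\to\mathbb C^m$ be a bounded linear surjection, and let $1\le k\le m$. There is a linear map $w$ from $\mathbb C^m$ to the $\binom mk\times\binom m{k-1}$ matrices such that $\|wJ\|\le1$ and*
$$\sup_{\|F\|_{\min}\le1}\|(wJ)(F)\|\ge\sqrt{\frac{k(m-k+1)}{m}}.$$

*Proof.* Let $L=\overline{J(B_Z)}$. Among positive semidefinite matrices $Q$ with $y^*Qy\le1$ on $L$, choose one of largest determinant. After a linear change of coordinates, $Q=I$. There are then finitely many $y_j\in L$ with $|y_j|=1$, and weights $c_j>0$, such that
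$$\sum_jc_j\,y_jy_j^*=I,\qquad\sum_jc_j=m. \tag{8}$$

This is John's decomposition, and we recall its proof. Suppose $I/m$ is not in the convex hull of $\{yy^*:y\in L,\ |y|=1\}$. Separation, followed by subtracting a multiple of $I$, gives a Hermitian $H$ with $\operatorname{tr}H>0$ and $y^*Hy<0$ for all these $y$. By compactness, $I+tH$ satisfies the constraint for small $t>0$. Its determinant is larger, a contradiction.

Let $w(y):\Lambda^{k-1}\mathbb C^m\to\Lambda^k\mathbb C^m$ be exterior multiplication by $y$. Then $\|w(y)\|=|y|$, so $\|wJ\|\le1$. For $z_j\in B_Z$, put
$$F=\sum_jc_j\,w(\bar y_j)\otimes z_j .$$
By (8) and the Cauchy–Schwarz inequality,
$$\|F\|_{\min}\le\sup_{|\lambda_j|\le1}\Big|\sum_jc_j\lambda_j\bar y_j\Big|=\sup_{|\xi|=1}\sum_jc_j|\langle\xi,y_j\rangle|\le\sqrt m .$$

Choose the $z_j$ so that $Jz_j\to y_j$. By (8),
$$(wJ)(F)\longrightarrow\sum_jc_j\,w(\bar y_j)\otimes w(y_j)=\sum_{i=1}^mw(e_i)\otimes w(e_i).$$
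In the standard bases $(e_I)$ of the exterior powers, the last operator maps $\sum_{|I|=k-1}e_I\otimes e_I$ to $k\sum_{|I|=k}e_I\otimes e_I$. Its norm is therefore at least
$$k\,\binom mk^{1/2}\binom m{k-1}^{-1/2}=\sqrt{k(m-k+1)}.$$
Dividing by $\sqrt m$ completes the proof. ∎

**Proof of Theorem A.** If $\dim E\ge3$, three independent bounded functionals give a surjection $E\to\mathbb C^3$. Lemma 7 with $k=2$ gives $\alpha(E)\ge2/\sqrt3$. Dimension one is trivial. Propositions 4, 5 and 6 give all the assertions in dimension two. ∎

The classifications in [8] and [11] are special cases of the following.

**Corollary 8.** *For every $d$, a two-dimensional subspace of $M_d$ has a unique operator space structure if and only if it is isometric to $\ell_\infty^2$.*

*Proof.* By Theorem A, it suffices to show that $E_\theta$ does not embed isometrically in $M_d$ when $\theta>0$. Suppose $A,B$ are the images of $e_1,e_2$. For $z\in S_\theta$ we have $\|A\|=\|B\|=1$ and $\|A+\bar zB\|=2$. So some unit vector $\xi$ satisfies $|A\xi|=1$ and $B\xi=zA\xi$. Then $A^*B\xi=z\xi$. Thus the matrix $A^*B$ has infinitely many eigenvalues, which is impossible. ∎

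## 7. Rational dilation

We use Parrott's construction [14] in its usual general form; see [5, 15]. Fix an interior point $a$ of $K\subset\mathbb C^n$, and put
$$Z_a=\{f\in\mathrm{Rat}(K):f(a)=0\},\qquad J_af=(\partial_1f(a),\dots,\partial_nf(a)).$$
The map $J_a:Z_a\to\mathbb C^n$ is surjective, and it is bounded by Cauchy's estimates. For a matrix $F$ over $Z_a$ we have $\|F\|_K\le\|F\|_{\min}$, since point evaluations are contractive.

**Lemma 9.** *Let $w$ be a linear map from $\mathbb C^n$ to the $p\times q$ matrices, with $\|wJ_a\|\le1$. Then the matrices*
$$T_j=\begin{pmatrix}a_jI_p&w(e_j)\\0&a_jI_q\end{pmatrix}\qquad(1\le j\le n)$$
*commute and have $K$ as a spectral set. Moreover, $\|F(T)\|=\|(wJ_a)(F)\|$ for every matrix $F$ over $Z_a$.*

*Proof.* All products $(T_i-a_i)(T_j-a_j)$ vanish. So the tuple commutes, its joint spectrum is $\{a\}$, and
$$f(T)=\begin{pmatrix}f(a)I&w\big(J_a(f-f(a))\big)\\0&f(a)I\end{pmatrix}.$$
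This gives the last assertion.

Let $\|f\|_K<1$, and choose a disc automorphism $\beta$ with $\beta(f(a))=0$. Then $\beta\circ f$ lies in the unit ball of $Z_a$, so $\beta(f(T))$ is a contraction. Von Neumann's inequality for $\beta^{-1}$ gives $\|f(T)\|\le1$. ∎

**Proof of Theorem B.** Apply Lemma 7 to the first three coordinates of $J_a$, with $m=3$ and $k=2$. The map $w$ takes values in $M_3$, so Lemma 9 gives $6\times6$ matrices with $c_K(T)\ge2/\sqrt3$.

For the second assertion, take $m=n$ and $k=\lfloor(n+1)/2\rfloor$. Then $k(n-k+1)>n^2/4$. ∎

The balls of the spaces $E_\theta$ need a separate argument, because Lemma 9 gives no counterexample at their centre. We move the base point towards the boundary, where the geometry becomes nearly Euclidean. Let $\mathbb B$ be the open Euclidean unit ball of $\mathbb C^2$.

**Lemma 10.** *There is $t_0<1$ with the following property. If $Z$ is a normed space, $J:Z\to\mathbb C^2$ is linear, and*
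$$t\overline{\mathbb B}\subset\overline{J(B_Z)}\subset\overline{\mathbb B}\qquad\text{for some }t>t_0,$$
*then $\|J(F)\|>\|F\|_{\min}$ for some matrix $F$ over $Z$.*

*Proof.* Let $y_1,\dots,y_6$ be the vectors $(1,0)$, $(0,1)$, $(1,\pm1)/\sqrt2$ and $(1,\pm i)/\sqrt2$. Since $\sum_j y_jy_j^*=3I$, the Cauchy–Schwarz inequality gives
$$C:=\max_{|\xi|=1}\sum_j|\langle\xi,y_j\rangle|\le3\sqrt2.$$
Equality would force $|\langle\xi,y_j\rangle|^2=1/2$ for all $j$. That means both $|\xi_1|^2=|\xi_2|^2=1/2$ and $\xi_1\bar\xi_2=0$, which is impossible. Put $t_0=C/(3\sqrt2)<1$.

For $z_j\in B_Z$, the column $F=\sum_j\bar y_j\otimes z_j$ has $\|F\|_{\min}\le C$. As $Jz_j\to ty_j$, the column $J(F)$ tends to $3t(e_1\otimes e_1+e_2\otimes e_2)$. Its norm is $3\sqrt2\,t>C$. ∎

**Proposition 11.** *For $0<\theta\le\pi$, rational dilation fails on $K=B_{E_\theta}$.*

*Proof.* Let $\Omega$ be the interior of $K$. Its Kobayashi metric is
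$$\kappa_\Omega(a;X)=\inf\{\lambda>0:\ \exists\,\phi\in\mathrm{Hol}(\mathbb D,\Omega),\ \phi(0)=a,\ \lambda\phi'(0)=X\}.$$
Lempert's theorem [9, 10] states that on a bounded convex domain
$$\kappa_\Omega(a;X)=\sup\{|df(a)X|:\ f\in\mathrm{Hol}(\Omega,\mathbb D),\ f(a)=0\}.$$

Polynomials suffice in this supremum. Indeed, the Fejér means of the homogeneous expansion of $f$ are bounded by $1$ and converge locally uniformly to $f$. We may subtract their values at $a$ and rescale by factors tending to $1$. Hence the compact balanced convex set $\overline{J_a(B_{Z_a})}$ is the dual unit ball of the norm $\kappa_\Omega(a;\cdot)$.

We now apply the standard localization argument for $\kappa$. Put $p=(\frac12,\frac12)$ and
$$U=\{\zeta\in\mathbb C^2:\ \zeta_j\ne0,\ |\arg\zeta_j|<\theta/2\ \text{ for }j=1,2\}.$$
On $U$ the norm of $E_\theta$ equals $|\zeta_1|+|\zeta_2|$. So the holomorphic map $\Phi(\zeta)=(\sqrt{\zeta_1},\sqrt{\zeta_2})$ satisfies $|\Phi(\zeta)|^2=\|\zeta\|$ on $U$. For $a=rp$ with $0<r<1$, define
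$$N_a(X)=\kappa_{\mathbb B}\big(\Phi(a);\Phi'(a)X\big).$$
This is a Hilbert norm, because the Kobayashi metric of $\mathbb B$ is Hermitian and $\Phi'(a)$ is invertible. The map $\eta\mapsto(\eta_1^2,\eta_2^2)$ sends $\mathbb B$ into $\Omega$ and is a left inverse of $\Phi$. Therefore $\kappa_\Omega(a;\cdot)\le N_a$.

Fix $t\in(t_0,1)$. We claim that for $r$ close to $1$, every $\phi\in\mathrm{Hol}(\mathbb D,\Omega)$ with $\phi(0)=rp$ maps $t\mathbb D$ into $U$.

Otherwise, Montel's theorem gives a sequence of counterexamples converging locally uniformly to some $\phi:\mathbb D\to K$ with $\phi(0)=p$. Near $0$, the map $\Phi\circ\phi$ has Euclidean norm at most $1$, with equality at $0$. It is therefore constant there, and so $\phi\equiv p$. This contradicts uniform convergence on $t\overline{\mathbb D}$, and the claim follows.

For such $r$ and $\phi$, the map $\lambda\mapsto\Phi(\phi(t\lambda))$ sends $\mathbb D$ into $\mathbb B$. It follows that
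$$tN_a\le\kappa_\Omega(a;\cdot)\le N_a.$$
Pass to dual balls, and choose an invertible linear map $w:\mathbb C^2\to\mathbb C^2$ carrying the dual ball of $N_a$ onto $\overline{\mathbb B}$. Then $J=wJ_a$ satisfies the hypothesis of Lemma 10. Lemma 9 gives a pair $T$ of $3\times3$ matrices that has $K$ as a spectral set and satisfies $c_K(T)>1$. ∎

**Proof of Theorem C.** Rational dilation holds on the disc and the bidisc by the theorems of Sz.-Nagy [20] and Andô [2]. It fails when $\dim E\ge3$, by Theorem B. It fails when $E\cong E_\theta$ with $\theta>0$, by Proposition 11.

For every remaining $E$, Theorem A gives contractions $u:E\to M_2$ and $v:E^*\to M_2$ with $\|u\bullet v\|>1$. Take $K=B_E$ and $a=0$, and regard $J_0f=df(0)$ as an element of $E^*$. By the Schwarz lemma, $\|vJ_0\|\le1$, so Lemma 9 applies with $w=v$. The linear matrix polynomial $F=u$ has $\|F\|_K\le1$ and $\|F(T)\|=\|u\bullet v\|>1$. ∎
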